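\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Finite system Lyapunov exponents in growing dimension]{The exact range of the Gaussian asymptotics of finite system Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a product of $N$ standard Gaussian $d\times d$ matrices with real, complex or quaternion entries ($\beta=1,2,4$) and $d$ fixed, the $k$-th finite $N$ Lyapunov exponent has variance asymptotic to $\Psi'(\beta(d-k+1)/2)/4N$. We let $d$ and $k$ depend arbitrarily on $N$, and prove that this formula and the accompanying normal law hold if and only if $N/(d-k+1)\to\infty$. We compute the next order terms of all means and covariances, with exponentially small errors. These extend to general variance Gaussian matrices and to truncated unitary matrices, and come from a dimension free estimate valid for every isotropic ensemble. We also prove that the largest singular values have a limiting law when $N$ is proportional to $d$.
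\end{abstract}

\maketitle

\section{Introduction}
Consider the product $P_N=A_N\cdots A_1$ of independent, identically distributed $d\times d$ matrices with real ($\beta=1$), complex ($\beta=2$) or quaternion ($\beta=4$) entries. Writing its singular values as $e^{N\mu_1}\ge\cdots\ge e^{N\mu_d}$ defines the finite $N$ Lyapunov exponents $\mu_k$. Let $\Psi$ be the digamma function and put $m_k=d-k+1$. For standard Gaussian factors, $d$ fixed and $N\to\infty$, one has
\begin{equation}\label{var}
\Var\mu_k\sim\frac1{4N}\Psi'(\beta m_k/2).
\end{equation}
Following \cite{ABK,Ip}, Forrester \cite{Fo} derived (\ref{var}) from the growth of volumes, on the expectation that covariances between different exponents are exponentially small. He also treated truncated unitary factors, and $\mu_1$ for general variance Gaussian factors. Reddy \cite{Re} then proved the central limit theorem for real and complex isotropic ensembles with $d$ fixed.

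Less is known when $d$ grows. For complex Gaussian factors, Liu, Wang and Wang \cite{LWW} used the determinantal structure to prove the normal law for fixed $k$ when $N/d\to\infty$. They found a new law for $\mu_1$ when $N/d\to\tau\in(0,\infty)$, and the Tracy--Widom law when $N/d\to0$. For real Gaussian factors, Hanin and Paouris \cite{HP} proved joint normality of $\mu_1,\dots,\mu_k$ when $N\gg k^{7/2}d\log^2d\,\log^2(N/d)$. They suggested that for fixed $k$ the necessary and sufficient condition is $N\gg d$. Dong \cite{Do} adapted their method to truncated orthogonal factors, again with a logarithmic loss.

Our main result, Theorem \ref{main}, determines the range of validity completely. For each $\beta$, and with $d$ and $k$ arbitrary functions of $N\to\infty$,
\[
\text{(\ref{var}) holds}\quad\Longleftrightarrow\quad \frac{N}{d-k+1}\to\infty,
\]
and the same is true of the normal law with this variance. This covers the bulk and the lower edge of the spectrum as well as the upper edge.

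Sufficiency is proved in Section \ref{S2}, from a decomposition that holds for every isotropic ensemble. It also gives the next order terms, for all exponents and for general variance Gaussian factors. In particular, the covariances in the standard case turn out to be positive and of exact order $N^{-2}$. Necessity is proved in Section \ref{S3}, and truncated unitary factors are treated in Section \ref{S4}.

Section \ref{S5} concerns the regime $N/d\to\tau$. Here Ahn proved universality of the edge limit for $\beta=2$ \cite{Ah1,Ah2}. For other $\beta$ he proved tightness and conjectured convergence \cite{Ah1}, and the real Gaussian case is listed as open in \cite{HH}. We prove convergence for $\beta=1,2,4$ and characterise the limit.

\section{Means and covariances for isotropic ensembles}\label{S2}
\subsection{Known results}\label{S2.1}
Throughout, $G$ is a standard Gaussian matrix with $\E|G_{ij}|^2=1$, and $U$ is a Haar unitary matrix with entries of the same type. We write $\gamma_j$ for the squared length of a standard Gaussian $j$-vector. For integers $s\ge1$,
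\begin{equation}\label{gam}
\|\gamma_j\|_s\le j+2s,\qquad \|1/\gamma_j\|_s\le (j-2s)^{-1}\quad(j>2s),
\end{equation}
where $\|\cdot\|_s$ is the $L^s$ norm. For $\beta=4$, eigenvalues are counted once in traces and determinants. The constants $c,C>0$ are absolute unless stated otherwise.

For an invertible matrix $B$, let $x(B)$ be the decreasing vector of the logarithms of its singular values. Let $r_1(B),\dots,r_d(B)>0$ be the diagonal of the triangular factor in its QR decomposition. For a vector $x$ we write $e^x={\rm diag}(e^{x_i})$ and $\lambda_i=e^{2x_i}$. An almost surely invertible random matrix $A$ is called isotropic if its law is unchanged by right multiplication by unitary matrices. For isotropic factors put
\[
\xi_l=\log r_l(A_1),\qquad S_l=\log r_l(P_N),\qquad q_{ij}=\E\, e^{(\xi_j-\xi_i)/2}.
\]

If $A$ is isotropic and independent of $B$, the unitary factor of $B$ can be absorbed into $A$. Therefore
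\begin{equation}\label{mult}
(r_l(AB))_{l}\overset{\rm d}=(r_l(A)\,r_l(B))_l ,
\end{equation}
and $S$ is distributed as a sum of $N$ independent copies of $\xi$ \cite{Ne}. In the QR decomposition of $G$ the unitary factor is Haar and independent of the triangular factor, and the $r_l(G)^2$ are independent with the laws of $\gamma_{m_l}$.

We need three facts on the spherical function $\varphi_x(s)=\E\prod_l r_l(e^xU)^{s_l}$; see \cite[Ch.~IV]{He} and \cite{Ga}. First, it is symmetric in the variables $s_l-\beta l$. Applying a transposition at $s=0$ gives $\E e^{\beta(j-i)(\xi_j-\xi_i)}=1$, so by Jensen's inequality
\begin{equation}\label{q1}
q_{ij}\le1\qquad(i<j)
\end{equation}
for every isotropic ensemble. Second, the spherical transform is injective on probability measures. So for isotropic $A$ the law of $(r_l(A))_l$ determines that of $x(A)$.

Third, let $U_k$ be the top left $k\times k$ block of $U$, and put $\eta_k=\log|\det U_k|-\log|\det U_{k-1}|$. For $s_1\ge\dots\ge s_d$, the limit of $e^{-s\cdot x}\varphi_x(s)$ as all $x_l-x_{l+1}\to\infty$ is $\E e^{s\cdot\eta}$. This is Harish-Chandra's $c$-function, and its Gindikin--Karpelevich product formula says that
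\begin{equation}\label{GK}
\eta\overset{\rm d}=\frac12\sum_{i<j}(e_i-e_j)\log B_{ij},
\end{equation}
where the $e_i$ are the coordinate vectors and the $B_{ij}$ are independent ${\rm Beta}(\beta(j-i)/2,\beta/2)$ variables. The sums giving the cumulants of $\eta_k$ telescope. We obtain $\|\eta_k-\E\eta_k\|_4\le C$,
\[
\E\eta_k=\tfrac12\big(\Psi(\beta k/2)-\Psi(\beta m_k/2)\big),
\]
and $\Cov(\eta_j,\eta_k)=-\kappa_{jk}$, where
\begin{equation}\label{kappa}
4\kappa_{jk}=\begin{cases}
\Psi'(\beta|j-k|/2)-\Psi'(\beta(|j-k|+1)/2),&j\ne k,\\
\Psi'(\beta k/2)+\Psi'(\beta m_k/2)-2\Psi'(\beta/2),&j=k.
\end{cases}
\end{equation}

Finally, let $G$ be $l\times l$ and let $g$ be an independent Gaussian row. The row $(-1,gG^{-1})$ spans the left kernel of an $(l+1)\times l$ Gaussian matrix, which is a uniformly distributed line. Hence, with $w_0,\dots,w_l$ independent standard Gaussians,
\begin{equation}\label{cauchy}
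gG^{-1}\overset{\rm d}=w_0^{-1}(w_1,\dots,w_l).
\end{equation}

\subsection{A dimension free decomposition}
Let $\lambda=(\lambda_1,\dots,\lambda_d)$ be positive, let $1\le l\le d$, and let $g_0,\dots,g_d$ be independent standard Gaussian rows of length $l$. Define
\begin{equation}\label{Y}
W=\sum_{i=1}^d\lambda_i\,g_i^\dagger g_i,\qquad Y_l(\lambda)=\frac1{g_0W^{-1}g_0^\dagger},\qquad y_l(\lambda)=\E\log Y_l(\lambda).
\end{equation}
The variable $Y_l$ increases with each $\lambda_i$, and its law is symmetric in $\lambda$. Write $\lambda^{(i)}$ for the list with $\lambda_i$ deleted, and $\preceq$ for stochastic order.

\begin{lemma}\label{LY}
{\rm(a)} For $l<d$ we have $Y_{l+1}(\lambda)\preceq Y_l(\lambda^{(i)})\preceq Y_l(\lambda)$.

{\rm(b)} With independent factors, $Y_l(\lambda)\overset{\rm d}=r_l(e^xG)^2/\gamma_l\overset{\rm d}=r_l(e^xU)^2\gamma_{m_l}/\gamma_l$.

{\rm(c)} For decreasing $\lambda$ we have $e^{y_l}\le C\sum_{i\ge l}\lambda_i$ and $e^{-y_l}\le C\sum_{i\le l}\lambda_i^{-1}$.
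\end{lemma}

\begin{proof}
Letting $\lambda_i\to0$ gives the second inequality in (a). For the first, let $\lambda_i\to\infty$ in $Y_{l+1}$. Then $W^{-1}$ tends to the inverse of the compression of $\sum_{j\ne i}\lambda_jg_j^\dagger g_j$ to the $l$-dimensional space $\ker g_i$. On this space the other rows are independent standard Gaussians.

For (b), unitary invariance of $W$ gives $g_0W^{-1}g_0^\dagger\overset{\rm d}=\gamma_l(W^{-1})_{ll}$, and $(W^{-1})_{ll}$ has the law of $r_l(e^xG)^{-2}$.

By (a), $Y_l(\lambda_1,\dots,\lambda_l)\preceq Y_l(\lambda)\preceq Y_1(\lambda_l,\dots,\lambda_d)$. The variable on the right is $\sum_{i\ge l}\lambda_i|g_i|^2/|g_0|^2$. By (\ref{cauchy}), the reciprocal of the one on the left has the law of $\sum_{i\le l}\lambda_i^{-1}|w_i|^2/|w_0|^2$. Taking logarithms and applying Jensen's inequality to the numerators gives (c).
\end{proof}

\begin{theorem}\label{dec}
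For every isotropic ensemble and all $N,d$, the pair $x=x(P_N)$, $S$ can be realised so that
\begin{equation}\label{id}
S_k=x_k+\eta_k+R_k-R_{k-1}\qquad(k=1,\dots,d).
\end{equation}
Here $\eta$ has the law {\rm(\ref{GK})} and is independent of $x$, $R_0=R_d=0$, and
\[
\|R_k\|_4\le C(\varepsilon_k+\varepsilon_k^2),\qquad \varepsilon_k=\sum_{i\le k<j}(j-i)\,q_{ij}^{N/8}.
\]
\end{theorem}

\begin{proof}
By isotropy we may take $S_l=\log r_l(e^xU)$ with $U$ independent of $x$. Let $U_k'$ be the block of $U$ below $U_k$. The volume spanned by the first $k$ columns of $e^xU$ gives
\[
\sum_{l\le k}S_l=\sum_{l\le k}x_l+\log|\det U_k|+R_k,\qquad R_k=\tfrac12\log\det(\mathbb I+Z^\dagger Z),
\]
where $Z_{ji}=e^{x_j-x_i}(U_k'U_k^{-1})_{ji}$ for $i\le k<j$. Taking differences gives (\ref{id}).

The matrix $U_k'U_k^{-1}$ is unchanged when $U$ is multiplied on the right by an upper triangular matrix, so it has the same law as its Gaussian analogue. By (\ref{cauchy}), each of its entries exceeds $v$ in modulus with probability at most $C/v$. Given $x$, the fourth moment of $\log(1+|Z_{ji}|^2)$ is therefore at most $C(\lambda_j/\lambda_i)^{1/2}$. Hadamard's inequality gives $0\le2R_k\le\sum\log(1+|Z_{ji}|^2)$, and so
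\begin{equation}\label{RT}
\|R_k\|_4\le C\|\Theta\|_4,\qquad \Theta=\sum_{i\le k<j}(\lambda_j/\lambda_i)^{1/8}.
\end{equation}

We now bound $\Theta$ in terms of itself. For $i\le k<j$,
\[
\sum_{l\ge i}\lambda_l\le\lambda_i(j-i+\Theta),\qquad \sum_{l\le j}\lambda_l^{-1}\le\lambda_j^{-1}(j-i+\Theta).
\]
Lemma \ref{LY}(c) then gives $\lambda_j/\lambda_i\le C(j-i)^2(1+\Theta)^2e^{y_j-y_i}$. Taking eighth roots and summing,
\[
\Theta\le C(1+\Theta)^{1/4}\,\Omega,\qquad \Omega=\sum_{i\le k<j}(j-i)e^{(y_j-y_i)/8}.
\]
Hence $\Theta\le C(\Omega+\Omega^2)$.

By Lemma \ref{LY}(a), $y_j\le y_i$. By Lemma \ref{LY}(b),
\begin{equation}\label{yl}
y_l=2\E[S_l\,|\,x]+\Psi(\beta m_l/2)-\Psi(\beta l/2),
\end{equation}
and so $y_j-y_i\le2\E[S_j-S_i\,|\,x]$. Consequently
\[
\E e^{y_j-y_i}\le\E e^{(y_j-y_i)/4}\le\E e^{(S_j-S_i)/2}=q_{ij}^N.
\]
Thus $\|\Omega\|_8\le\varepsilon_k$, and (\ref{RT}) completes the proof.
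\end{proof}

\subsection{Gaussian ensembles with general $\Sigma$}
From now on we write $\sigma_k^2=\Var(\xi_k)/N$. For standard Gaussian factors this is the right side of (\ref{var}).

\begin{prop}\label{PG}
Let the factors have the law of $\Sigma^{1/2}G$, with $\Sigma$ positive definite. For $j\le k$ and $N\ge256\,m_j$,
\begin{align}
\E\mu_k&=\E\xi_k+\frac{\Psi(\beta m_k/2)-\Psi(\beta k/2)}{2N}+O\big(N^{-1}e^{-cN/m_k}\big),\label{mean}\\
\Cov(\mu_j,\mu_k)&=\frac{\Cov(\xi_j,\xi_k)}N+\frac{\kappa_{jk}}{N^2}+O\Big(\frac{\sigma_j+\sigma_k}{N}\,e^{-cN/m_j}\Big),\label{cov}
\end{align}
with absolute implied constants. In particular $\Var\mu_k=\sigma_k^2(1+O(m_k/N))$, uniformly in $d$, $k$ and $\Sigma$.

If $\Sigma=\mathbb I$, there is a coupling with independent standard real normals $\zeta_1,\dots,\zeta_d$ such that, for every $k$ with $N\ge256\,m_k$,
\begin{equation}\label{clt}
\big\|(\mu_k-\E\mu_k)/\sigma_k-\zeta_k\big\|_2\le C\sqrt{m_k/N}.
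\end{equation}
\end{prop}

\begin{proof}
First let $\Sigma=\mathbb I$, and put $z_l=\beta m_l/2\ge\frac12$. For $i<j$,
\begin{equation}\label{qG}
\log q_{ij}=\log\frac{\Gamma(z_j+\frac14)\Gamma(z_i-\frac14)}{\Gamma(z_j)\Gamma(z_i)}=-\int_0^{1/4}\!\int_{z_j+v}^{z_i-1/4+v}\Psi'(w)\,dw\,dv.
\end{equation}
The inner interval has length at least $\beta(j-i)/4$, its left end is at most $3z_j/2$, and $\Psi'(w)\ge1/w$. Hence $q_{ij}\le(1+(j-i)/3m_j)^{-1/4}$.

For general $\Sigma$, the vector $\xi$ is the sum of the independent vectors $\log r(G)$ and $\log r(\Sigma^{1/2}U)$. By (\ref{q1}) the same bound on $q_{ij}$ holds. Also $\Var\xi_k\ge1/(2\beta m_k)$. Both $\varepsilon_{k-1}$ and $\varepsilon_k$ are thus at most
\begin{equation}\label{eps}
\sum_{n\ge1}n^2\Big(1+\frac n{3m_k}\Big)^{-N/32}\le
\begin{cases}Cm_k^3,&N\ge256,\\ Ce^{-cN/m_k},&N\ge256\,m_k.\end{cases}
\end{equation}
For the second case, split the power into two equal factors. One is at most $e^{-cN/m_k}$ and the other is at most $(1+n/3)^{-4}$.

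So (\ref{id}) reads $N\mu_k+\eta_k=S_k+O(e^{-cN/m_k})$ in $L^2$. Take means and covariances, using the independence of $\mu$ and $\eta$, the Cauchy--Schwarz inequality, and $(\Var S_k)^{1/2}=N\sigma_k\ge(N/2\beta m_k)^{1/2}$. This gives (\ref{mean}) and (\ref{cov}).

For $\Sigma=\mathbb I$ the $S_k$ are independent, and the $\xi_k$ have uniformly bounded kurtosis. A standardised sum of $N$ independent copies of such a variable can be coupled to a standard normal with $L^2$ error $C/\sqrt N$ \cite{Ri}. Since $\Var(S_k-N\mu_k)\le C$, (\ref{clt}) follows.
\end{proof}

\section{The range of validity of the variance formula}\label{S3}
In this section the factors are standard Gaussian, $m=m_k$, and $\sigma_k^2=\Psi'(\beta m/2)/4N$.

\begin{theorem}\label{main}
Let $\beta\in\{1,2,4\}$, and let $1\le k\le d$ depend arbitrarily on $N\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $N/(d-k+1)\to\infty$.
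\item[(ii)] $\Var\mu_k/\sigma_k^2\to1$.
\item[(iii)] For some constants $c_N$, the variable $(\mu_k-c_N)/\sigma_k$ converges in law to a standard normal.
\end{enumerate}
Moreover, for each $T$ there is $c_T>0$ such that $\limsup\Var\mu_k/\sigma_k^2\le1-c_T$ along any sequence with $N\le T(d-k+1)$.
\end{theorem}

By Proposition \ref{PG}, (i) implies (ii) and (iii). By Fatou's lemma, applied to the difference of two independent copies of $\mu_k$, (iii) implies $\liminf\Var\mu_k/\sigma_k^2\ge1$. So it remains to prove the last assertion. We assume $N\le Tm$, so that $m\to\infty$ and $N^2\sigma_k^2\sim N/2\beta m$. In the rest of this section $C$ may depend on $T$, and $N$ is taken sufficiently large.

We split $\Var(N\mu_k)$ into one contribution per factor. To leading order each is at most $1/2\beta m$. The early ones are smaller by a fixed proportion, because $\mu_k$ depends on several singular values of a short initial product.

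\subsection{Martingale decomposition}
Put $x^{(n)}=x(P_n)$, $x^{(0)}=0$ and $X=N\mu_k$. Let $Q$ be a product of $N-n$ independent Gaussian matrices, and define $f_n(x)=\E\,x_k(Qe^x)$. Then
\[
\E[X\,|\,A_1,\dots,A_n]=f_n(x^{(n)}),\qquad \Var X=\sum_{n=1}^N\Delta_n,
\]
where $\Delta_n=\E\Var(f_n(x^{(n)})\,|\,x^{(n-1)})$. Let the columns of $V$ be the right singular vectors of $Qe^x$. By first order perturbation theory, the gradient $p=p^{(n)}$ of $f_n$ is the probability vector $p_i(x)=\E|V_{ik}|^2$. (For $n=N$ we take $Q=\mathbb I$ and distinct $x_i$.)

\begin{lemma}\label{mono}
We have $\Delta_1\le\Delta_2\le\dots\le\Delta_N$.
\end{lemma}

\begin{proof}
The argument is of Efron--Stein type \cite{ES}. Let $\E_{a,b}$ denote conditioning on $A_a,\dots,A_b$. For fixed $B$, the matrices $BG$ and $GB$ have the same singular value distribution. Hence $\E_{2,n+1}X=f_n(x(A_{n+1}\cdots A_2))$, and $\E_{2,n+1}X-\E_{2,n}X$ has squared $L^2$ norm $\Delta_n$. This variable is the image of $\E_{1,n+1}X-\E_{1,n}X$ under the contraction $\E_{2,n+1}$.
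\end{proof}

To control $p$, let $h_{i,l}(x)$, for $0\le l\le d$, be the mean of the $(i,i)$ entry of the orthogonal projection onto the span of the first $l$ columns of $e^xG$. Also put
\[
a_l(x)=\E\,Y_l(\lambda),\qquad b_l(x)=\E\,Y_{l+1}(\lambda)^{-1}.
\]
By Lemma \ref{LY}(b) and (\ref{mult}), at the random point $x=x^{(n)}$ we have
\begin{equation}\label{Yn}
Y_l\overset{\rm d}=\gamma_{m_l}^{(0)}\gamma_{m_l}^{(1)}\cdots\gamma_{m_l}^{(n)}/\gamma_l,
\end{equation}
with independent factors.

\begin{lemma}\label{Lh}
{\rm(a)} $h_{i,l}\in[0,1]$ increases with $l$, and $\sum_ih_{i,l}=l$. If $x$ is decreasing, then $h_{i,l}$ decreases with $i$.

{\rm(b)} For $1\le l<d$,
\[
\frac{\lambda_i}{\lambda_i+a_l}\le\E\frac{\lambda_i}{\lambda_i+Y_l}\le h_{i,l}\le\E\frac{\lambda_i}{\lambda_i+Y_{l+1}}\le\frac{\lambda_ib_l}{1+\lambda_ib_l}.
\]

{\rm(c)} $h_{i,l}(x)=\E\sum_j|V_{ij}|^2\,h_{j,l}(x(Qe^x))$.
\end{lemma}

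\begin{proof}
In the notation (\ref{Y}), $h_{i,l}=\E\lambda_ig_iW^{-1}g_i^\dagger$. For $1\le l<d$, the rank one inversion formula turns this into $\E[\lambda_i/(\lambda_i+Y_l(\lambda^{(i)}))]$. This gives the monotonicity in $i$, and the rest of (a) is immediate. Together with Lemma \ref{LY}(a) and Jensen's inequality it also gives (b).

For (c), note that $h_{i,l}=\partial_i\Phi$, where $\Phi(x)=\frac12\E\log\det W$. By (\ref{mult}), $\E\Phi(x(Qe^x))-\Phi(x)$ does not depend on $x$. Now differentiate; all derivatives involved are bounded.
\end{proof}

\subsection{The contribution of a single factor}

\begin{lemma}\label{LP}
Let $x$ be decreasing, let $1\le K\le d-3$, and put $x'=x(Ge^x)$. Then
\[
\Var f_n(x')\le\frac{\E|p(x')|^2}{2\beta m_K-4}+\frac{\lambda_{K+1}}\beta\,\E\sum_j\frac{p_j(x')^2}{\lambda_j'}.
\]
\end{lemma}

\begin{proof}
Write $G=[G_1\ G_2]$, where $G_1$ has $K$ columns, and put $F=f_n(x')$. Let $u_j,v_j$ be the left and right singular vectors of $Ge^x$. The gradient of $F$ in $G$ is $\sum_jp_je^{-x_j'}u_jv_j^\dagger e^x$. Its $G_2$ part has squared norm at most $\lambda_{K+1}\sum_jp_j^2/\lambda_j'$. So the Gaussian Poincar\'e inequality bounds $\E\Var(F\,|\,G_1)$ by the second term. (It applies because $F$ is locally Lipschitz on invertible matrices and, since $k<d$, continuous at matrices of rank $d-1$.)

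The function $F_1=\E[F\,|\,G_1]$ depends only on the nonzero eigenvalues of
\[
M_1=G_1\,{\rm diag}(\lambda_1,\dots,\lambda_K)\,G_1^\dagger=\sum_{l\le K}e^{2z_l}w_lw_l^\dagger.
\]
Put $M=Ge^{2x}G^\dagger\ge M_1$. The matrix $\partial x_j'/\partial z_l=e^{2z_l}|u_j^\dagger w_l|^2/\lambda_j'$ has row sums $u_j^\dagger M_1u_j/\lambda_j'\le1$ and column sums $e^{2z_l}w_l^\dagger M^{-1}w_l\le1$. It is therefore an $\ell^2$ contraction, and $\E|\nabla_zF_1|^2\le\E|p|^2$.

Now regard $F_1$ as a function of the Wishart matrix $W=G_1^\dagger G_1$. Its density is proportional to $(\det W)^{\theta}e^{-\beta\Tr W/2}$, with $\theta=\beta m_K/2-1>0$. The Hessian of minus the log density is the quadratic form $H\mapsto\theta\Tr (W^{-1}H)^2$. The Brascamp--Lieb inequality \cite{BL} bounds $\Var F_1$ by the mean square norm of $dF_1$ in the dual form.

A variation $\delta W=H$ is realised by $\delta G_1=\frac12BG_1$, where $B=G_1W^{-1}HW^{-1}G_1^\dagger$. It gives $\delta z_l=\frac12w_l^\dagger Bw_l$, and so $|\delta z|^2\le\frac14\Tr B^2=\frac14\Tr(W^{-1}H)^2$. Hence $\Var F_1\le\E|\nabla_zF_1|^2/4\theta$, which is at most the first term.
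\end{proof}

\begin{prop}\label{PA}
If $n\le N$ and $n\to\infty$, then $2\beta m\,\Delta_n\le\E|p^{(n)}(x^{(n)})|^2+o(1)$.
\end{prop}

\begin{proof}
Fix $0<\delta<\frac1{10}$. Put $u=\lceil\delta m\rceil$, $l=k+u$, $l'=k+2u$ and $K=k+3u$, and abbreviate $a=a_{l'}$, $b=b_l$.

For any decreasing $x$, Lemma \ref{Lh}(a) gives $m\,h_{k,l}\ge\sum_{i\ge k}h_{i,l}\ge u$, so $h_{k,l}\ge\delta$. Parts (c) and (b) then give $\delta p_i\le h_{i,l}\le\lambda_ib$. Thus $\sum_ip_i^2/\lambda_i\le b/\delta$. By Lemma \ref{LY}(b) and (\ref{mult}),
\[
\E\,b(x(Ge^x))=b(x)\,\E\gamma_{m-u-1}^{-1}\le2b(x)/m.
\]
So the second term in Lemma \ref{LP} is at most $2\lambda_{K+1}b(x)/\beta\delta m$.

Next put $L=\sum_{i\le K+1}\lambda_i^{-1}$. Lemma \ref{Lh} at the levels $l'$ and $l$ gives
\[
\delta m\le\sum_{i\le K+1}(1-h_{i,l'})\le aL,\qquad
m\ge\sum_{i\le K+1}(1-h_{i,l})\ge\frac{L}{\lambda_{K+1}^{-1}+b}.
\]
Therefore $\delta/a\le\lambda_{K+1}^{-1}+b$. If $ab\le\delta^3$, this forces $\lambda_{K+1}b\le2\delta^2$, and the second term in Lemma \ref{LP} is at most $4\delta/\beta m$.

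It remains to treat the event $\mathcal B$ that $ab>\delta^3$ at $x^{(n-1)}$. Let $s=\lfloor u/8\rfloor$. By Jensen's inequality, (\ref{Yn}) and (\ref{gam}),
\[
\|a\|_s\|b\|_s\le\frac{k+5u/4+1}{k+7u/4}\Big(\frac{m-7u/4}{m-5u/4-1}\Big)^n\le e^{-\delta n/3}.
\]
Hence $\Pr(\mathcal B)\le(\delta^{-3}e^{-\delta n/3})^{s/2}\le e^{-m}$ for large $n$. Theorem \ref{dec} and the first case of (\ref{eps}) give $\|X-\E X\|_4\le Cm^6$. So $\mathcal B$ contributes at most $\E[(X-\E X)^2;\mathcal B]\le Cm^{12}e^{-m/2}$ to $\Delta_n$. Altogether
\[
\Delta_n\le\frac{\E|p^{(n)}(x^{(n)})|^2}{2\beta(m-3u)-4}+\frac{4\delta}{\beta m}+Cm^{12}e^{-m/2}.
\]
Let $N\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The early factors}

\begin{prop}\label{PB}
There is $\epsilon\in(0,1)$, depending only on $T$, such that for $n=\lceil\epsilon N\rceil$ and large $N$ we have $\E\max_ip_i^{(n)}(x^{(n)})\le\frac34$.
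\end{prop}

\begin{proof}
Put $\omega=\lceil m/N\rceil$, so that $m/N\le\omega\le(1+T)m/N$. Let $l_+=k+1000\,\omega$. Let $l_-=k-1000\,\omega$ if $k\ge2000\,\omega$, and $l_-=0$ otherwise. Define $J_i=h_{i,l_+}-h_{i,l_-}\in[0,1]$. By Lemma \ref{Lh}(c),
\[
J_i(x)\ge\E\,|V_{ik}|^2J_k(x(Qe^x))\ge p_i(x)-\E\big[1-J_k(x(Qe^x))\big].
\]
It is therefore enough to show that
\begin{equation}\label{two}
\E\big[1-J_k(x^{(N)})\big]\le\tfrac14,\qquad \E\max_iJ_i(x^{(n)})\le\tfrac12 .
\end{equation}

For the first bound we work at $x^{(N)}$. Take a nonzero $l\in\{l_-,l_+\}$ and put $l'=l+32\omega$. By (\ref{Yn}), and since $m_l\le2m$,
\[
\E a_{l'}\,\E b_l\le\frac{l+1}{l'-2}\Big(\frac{m_l-32\omega}{m_l-3}\Big)^{N+1}\le e^{-8}.
\]
Markov's inequality for $(a_{l'}b_l)^{1/2}$ shows that $a_{l'}b_l\le\frac12$ outside an event of probability at most $\sqrt2e^{-4}<0.03$. When $a_{l'}b_l\le\frac12$, Lemma \ref{Lh}(b) shows that $h/(1-h)$ at least doubles from $h=h_{i,l}$ to $h=h_{i,l'}$. This implies $h_{i,l'}-h_{i,l}\ge\frac12h_{i,l}(1-h_{i,l})$, and summing over $i$,
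\[
\sum_ih_{i,l}(1-h_{i,l})\le64\,\omega .
\]
By Lemma \ref{Lh}(a), for $l=l_+$ the terms with $i\ge k$ add up to at least $(1-h_{k,l_+})(l_+-k)$. For $l=l_-$ the terms with $i\le k$ add up to at least $h_{k,l_-}(k-l_-)$. Thus each of $1-h_{k,l_+}$ and $h_{k,l_-}$ has mean at most $0.064+0.03$. This proves the first bound in (\ref{two}).

For the second bound we work at $x^{(n)}$. Suppose first that $l_->0$. The function $\lambda_i/(\lambda_i+Y)$ is $\frac14$-Lipschitz in $\log Y$, and $Y_{l_++1}\preceq Y_{l_-}$. So Lemma \ref{Lh}(b) gives $\max_iJ_i\le\frac14(y_{l_-}-y_{l_++1})$. By (\ref{Yn}), the mean of $y_{l_-}-y_{l_++1}$ is
\[
(n+1)\big(\Psi(\beta m_{l_-}/2)-\Psi(\beta m_{l_++1}/2)\big)+\big(\Psi(\beta(l_++1)/2)-\Psi(\beta l_-/2)\big).
\]
The first term is at most $Cn\omega/m\le C\epsilon$. The second is at most $1.2$, because $l_-\ge1000$ and $l_+\le3l_-$. For small $\epsilon$ the bound follows.

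Suppose now that $l_-=0$, so that $l_+\le3000\,\omega$. Then $\max_iJ_i\le(\lambda_1b_{l_+})^{1/2}$, and
\[
\E b_{l_+}\le(l_++1)(d-l_+-2)^{-n-1}\le C\omega d^{-n-1}.
\]
For independent scalar Gaussians $g_i$ we have $\lambda_1|g_1|^2\le\sum_i\lambda_i|g_i|^2$, and this sum has the law of a product of $n+1$ independent copies of $\gamma_d$. Take $s=\lceil d/n\rceil$ and use $\|\gamma_1\|_s\ge s/6$. This gives
\[
\E\lambda_1\le\|\lambda_1\|_s\le6(d+2s)^{n+1}/s\le Cnd^{n}.
\]
Hence $\E\max_iJ_i\le C(\omega n/d)^{1/2}\le C\sqrt\epsilon$, which is at most $\frac12$ for small $\epsilon$.
\end{proof}

Since $|p|^2\le\max_ip_i\le1$, Lemma \ref{mono} and Propositions \ref{PA} and \ref{PB} give, with $n=\lceil\epsilon N\rceil$,
\[
\Var X\le n\Delta_n+(N-n)\Delta_N\le\Big(1-\frac\epsilon4+o(1)\Big)\frac N{2\beta m}.
\]
This completes the proof of Theorem \ref{main}.

\section{Products of truncated unitary matrices}\label{S4}

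\begin{prop}\label{PT}
Let the factors be $d\times d$ blocks of Haar unitary matrices of size $d+\nu$, with $\nu\ge1$, and suppose that
\[
t:=\frac{N\nu}{d(d+\nu)}\ge1.
\]
Then {\rm(\ref{mean})}, {\rm(\ref{cov})} and {\rm(\ref{clt})} hold for all $j,k$, with $N/m_j$ and $N/m_k$ replaced by $t$ in the error terms. The $\xi_k$ are independent, with
\begin{align*}
\E\xi_k&=\tfrac12\big(\Psi(\beta m_k/2)-\Psi(\beta(m_k+\nu)/2)\big),\\
\Var\xi_k&=\tfrac14\big(\Psi'(\beta m_k/2)-\Psi'(\beta(m_k+\nu)/2)\big).
\end{align*}
\end{prop}

\begin{proof}
The top $d$ rows of a $(d+\nu)\times d$ Gaussian matrix are the product of such a block and an independent upper triangular matrix, whose squared diagonal entries are independent $\gamma_{m_l+\nu}$ variables. Comparing Mellin transforms shows that the $e^{2\xi_l}$ are independent ${\rm Beta}(\beta m_l/2,\beta\nu/2)$ variables, as noted in \cite{Re}.

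So (\ref{qG}) holds with $\Psi'(w)$ replaced by
\[
\Psi'(w)-\Psi'(w+\beta\nu/2)\ge\frac1w-\frac1{w+\beta\nu/2}\ge\frac{2t}{\beta N}\qquad(w\le\beta d/2).
\]
This gives $q_{ij}^N\le e^{-(j-i)t/8}$, and hence $\varepsilon_k\le Ce^{-ct}$. It also gives $\Var S_k\ge t/2\beta$. The kurtosis of $\xi_k$ is uniformly bounded, because $|\Psi^{(4)}(w)|\le12w^{-2}|\Psi''(w)|$ and $\Var\xi_k\ge c/m_k^2$. The rest of the proof is that of Proposition \ref{PG}.
\end{proof}

\section{The critical regime}\label{S5}
We recover the largest singular values from corners of fixed size. This idea is due to Olshanski and Vershik \cite{OV}. The corners are in turn determined by the $S_l$, which avoids the indeterminate moment problem met in \cite{Ah1}.

\begin{theorem}\label{crit}
For each $d$ let $P$ be an isotropic $d\times d$ matrix. Suppose that, for some constants $c_d$, the sequence $(\log r_l(P)-c_d)_{l\ge1}$ converges in finite dimensional distributions as $d\to\infty$ to a real sequence $(s_l)$, and that $s_l\to-\infty$ in probability. Then
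\[
\big(x_l(P)-c_d-\tfrac12\log d\big)_{l\ge1}
\]
converges in the same sense to a real decreasing sequence $(\chi_l)$ with $\sum_le^{2\chi_l}<\infty$. Its law is characterised by the following property. For each $k$, with $g_i$ independent standard Gaussian rows of length $k$, the leading principal minors of $\sum_ie^{2\chi_i}g_i^\dagger g_i$ are jointly distributed as $(e^{2(s_1+\dots+s_l)})_{l\le k}$.
\end{theorem}

\begin{proof}
Put $\alpha_i^{(d)}=e^{2x_i(P)-2c_d}/d$, extended by zeros, and $M_k^{(d)}=\sum_i\alpha_i^{(d)}g_i^\dagger g_i$. The ratios of successive leading minors of $M_k^{(d)}$ are jointly distributed as $r_l(P)^2e^{-2c_d}\gamma_{m_l}/d$. So they converge in law to $(e^{2s_l})_{l\le k}$.

Write $|\alpha|=\sum_i\alpha_i$. Given $\alpha^{(d)}$, the Paley--Zygmund inequality shows that $M_1^{(d)}\ge|\alpha^{(d)}|/2$ with probability at least $\frac1{12}$. Hence $|\alpha^{(d)}|$ is tight. Passing to a subsequence and using the Skorokhod representation, we may assume that almost surely $\alpha_i^{(d)}\to\alpha_i$ for all $i$, and $|\alpha^{(d)}|\to|\alpha|+\vartheta$ with $\vartheta\ge0$.

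The terms of $M_k^{(d)}$ with $i>L$ have conditional mean $\sum_{i>L}\alpha_i^{(d)}\mathbb I$. The entries of their sum have conditional variance at most $C|\alpha^{(d)}|^2/L$. Therefore $M_k^{(d)}$ converges in law to
\[
M_k=\vartheta\,\mathbb I+\sum_i\alpha_ig_i^\dagger g_i,
\]
and the leading minors of $M_k$ have the stated law. The ratio of the last two is at least $\vartheta$, and tends to $0$ in probability as $k\to\infty$. So $\vartheta=0$. Since $\det M_k>0$, we then have $\alpha_k>0$ for all $k$.

The law of $M_k$ is invariant under unitary conjugation. By the injectivity of the spherical transform, the law of its eigenvalues is determined by that of $(s_l)$. The eigenvalues of $M_k/k$ are the nonzero eigenvalues of the infinite matrix $(\sqrt{\alpha_i\alpha_j}\,g_ig_j^\dagger/k)_{i,j}$. Given $\alpha$, the mean square Hilbert--Schmidt distance of this matrix from ${\rm diag}(\alpha)$ is at most $2|\alpha|^2/k$. So the $l$-th eigenvalue of $M_k/k$ tends to $\alpha_l$ in probability as $k\to\infty$.

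The law of $\alpha$ is thus determined, and does not depend on the subsequence. Put $\chi_l=\frac12\log\alpha_l$.
\end{proof}

Take $P=P_N$ and $c_d=N\E\xi_1$, either for standard Gaussian factors with $N/d\to\tau\in(0,\infty)$, or for truncated unitary factors with $t\to\tau$. By the central limit theorem and the formulas for $\E\xi_l$ and $\Var\xi_l$, the hypothesis holds with independent normal $s_l$, where
\[
\E s_l=-\frac{(l-1)\tau}2,\qquad\Var s_l=\frac\tau{2\beta}.
\]
Both ensembles therefore have the same edge limit, which depends only on $\beta$ and $\tau$.

The convergence is also joint over finitely many values of $\tau$. Indeed, since $\vartheta=0$, we may condition on $x=x(P_N)$ and assume that $\alpha^{(d)}\to\alpha$ in $\ell^1$. Then $\log r_l(e^xU)-c_d$ converges jointly in law, and each limit is stochastically at most $\frac12\log M_1$. If $Q$ is the next block of factors, (\ref{mult}) shows that $Qe^xU$ satisfies the hypothesis of Theorem \ref{crit}. So the conditional law at the next time converges, and induction applies.

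\section{Discussion}
\subsection{Centring and joint normality}
The normal approximations in \cite{HP,Do} are centred at the limiting exponents $\E\xi_k$. For standard Gaussian factors, fixed $k$ and $d\to\infty$, (\ref{mean}) shows that the true mean is larger by about $(\log d)/2N$. This is negligible compared with $\sigma_k$ only when $N\gg d\log^2d$. The factor $\log^2d$ in \cite{HP} is thus unavoidable with that centring, and it disappears once the mean is corrected.

The estimate (\ref{clt}) also applies to a growing number of exponents. In $\mathbb R^k$, the $\epsilon$-neighbourhood of the boundary of a convex set has Gaussian measure at most $Ck^{1/4}\epsilon$ \cite{Ba}. So $(\mu_1,\dots,\mu_k)$, centred at its mean, is close to a vector of independent normals, uniformly over convex sets, once $N\gg k^{3/2}d$. For the whole spectrum this is $N\gg d^{5/2}$, compared with $d^{9/2}$ times logarithms in \cite{HP}. We do not claim that the exponent $\frac32$ is optimal.

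\subsection{The regime $N\ll d$}
When $N/m_k\to0$, Theorem \ref{main} shows that (\ref{var}) fails, but it does not identify the fluctuations. For $\beta=1,4$ one expects the Tracy--Widom law for $\mu_1$, as proved for $\beta=2$ in \cite{LWW}. Similarly, Section \ref{S5} establishes the convergence conjectured in \cite{Ah1} for the square Gaussian and truncated unitary ensembles with $\beta=1,4$. The extension to general $\beta>0$, and the conjectured Airy limit of $(\chi_l)$ as $\tau\to0$, are not proved here.

\end{document}
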